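\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rq}[Thm]{Remark}
\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\SU}{\mathrm{SU}}\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\cO}{\mathcal O}\newcommand{\cK}{\mathcal K}\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}\newcommand{\cN}{\mathcal N}\newcommand{\cH}{\mathcal H}
\newcommand{\cf}{\mathfrak c}\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Quotients of Bruhat-Tits buildings by arithmetic subgroups of isotropic groups over arbitrary constant fields}
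\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the function field of a curve over a field $\F$ and let $G$ be a simply connected, almost simple, isotropic $K$-group. Assume that $\F$ is perfect or that $G$ is quasi-split. When $G$ has rank one at a place, we prove that the quotient of its Bruhat-Tits tree by any congruence subgroup is a graph of finite diameter with one ray attached for each rational cusp. For $\SU(3)$ this settles, in every characteristic, the questions on the ``body of the spider'' left open by Arenas-Carmona, Bravo, Loisel and Lucchini Arteche. In any rank and for any finite set of places, we prove that the quotient lies within bounded distance of rational cones whose tips form a bounded set. Along the way we show that, over any field $k$, the Kneser-Tits subgroup $G(k)^+$ is a product of finitely many unipotent radicals.
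\end{abstract}

\section{Introduction}

Let $K$ be the function field of a smooth, projective, geometrically integral curve $C$ over a field $\F$. Fix a closed point $P$ and let $A$ be the ring of regular functions on $C\smallsetminus\{P\}$. The model for all that follows is a theorem of Serre, which needs no assumption on $\F$.

\begin{Thm}\cite[Ch.~II, Th.~9]{S}
The quotient by $\SL_2(A)$ of the Bruhat-Tits tree at $P$ is obtained by attaching rays, indexed by $\Pic(A)$, to a connected graph of finite diameter.
\end{Thm}

Serre's proof uses vector bundles of rank two. Adapting a more elementary method of Mason \cite{M}, Arenas-Carmona, Bravo, Loisel and Lucchini Arteche treated the quasi-split group $\SU(3)$ of a quadratic extension $L/K$ that does not split at $P$. Write $A_L$ for the integral closure of $A$ in $L$.

\begin{Thm}\cite[Th.~2.1]{ABLL}
Assume that $\mathrm{char}\,\F\neq2$ and that $\F$ is algebraically closed in $L$. The quotient by $\SU(3)(A)$ of the Bruhat-Tits tree at $P$ is obtained by attaching rays, indexed by $\Pic(A_L)$, to a connected graph $Y$. If $\F$ is finite, then $Y$ is finite.
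\end{Thm}

For infinite $\F$, these authors leave open whether $Y$ has finite diameter and whether it contains further, irrational, cusps. They also raise the cases of characteristic $2$, of several places and of other quasi-split groups.

When $\F$ is finite, reduction theory is due to Harder \cite{H3}. It leads to the following statement of Bux, K\"ohl and Witzel; see also Lubotzky \cite{L} for trees.

\begin{Thm}\cite[Prop.~13.6]{BKW}\label{bkw}
Assume that $\F$ is finite and let $\Gamma$ be an $S$-arithmetic subgroup of an isotropic almost simple $K$-group. The product of the buildings at the places of $S$ is covered by the $\Gamma$-translates of a bounded neighborhood of finitely many sectors.
\end{Thm}

Less is known over infinite fields. Soul\'e \cite{So} and Margaux \cite{Mx} determine the quotient for constant groups over $\F[t]$. Harder \cite{H2} and Behrend \cite{Be} study parabolic reductions of reductive group schemes over $C$. Bravo and Loisel \cite{BL} describe the cuspidal sectors for split groups, and Arenas-Carmona, Bravo and Saavedra \cite{ABS} refine this for normalizers of maximal matrix orders.\\

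The goal of this article is to extend Serre's theorem, including the finiteness of the diameter, to isotropic groups of every type and to all their congruence subgroups, and to obtain the corresponding form of Theorem \ref{bkw}. Compactness is not available, and we replace it by bounds on heights. From Harder \cite{H1,H2,H3} we borrow the choice of a parabolic subgroup of maximal height, the Galois descent of canonical filtrations, and approximation by unipotent elements. The main new step is a descent on heights in the anisotropic kernel (\S\ref{sec descent}), modeled on the descent of Legendre and Cassels \cite{Ca} for quadratic forms. It uses the cone attached to a parabolic subgroup in \cite{BG,W}.

\section{Context and main results}\label{sec main}

Let $G\subset\SL_n$ be a semisimple, simply connected, almost $K$-simple and $K$-isotropic group. Let $T$ be a maximal $K$-split torus and $B\supset T$ a minimal parabolic $K$-subgroup. We make the usual assumption of Bruhat-Tits theory \cite[5.1.1]{BT2}:
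\begin{itemize}
\item[(BT)] for each place $v$, the group $G$ is quasi-split over the maximal unramified extension of $K_v$.
\end{itemize}
\emph{This holds for every $G$ if $\F$ is perfect} \cite[1.7]{Pr}, \emph{and for every $\F$ if $G$ is quasi-split or is defined over $\F$.} We denote by $X_v$ the building of $G$ over $K_v$.

Let $S\ni P$ be a finite set of places. A \textbf{congruence subgroup} is a group $\Gamma=G(K)\cap\prod_{v\notin S}\cK_v$, where $\cK_v$ is a bounded open subgroup of $G(K_v)$, equal to $G(\cO_v):=G(K_v)\cap\SL_n(\cO_v)$ for almost all $v$.

\begin{Thm}\label{main tree}
Assume that $S=\{P\}$ and that $G$ has rank one over $K_P$. Let $\Gamma$ be a congruence subgroup and put $\overline X=\Gamma\backslash X_P$. There are a connected subgraph $Y\subset\overline X$ and pairwise disjoint rays $\cf(\sigma)$, for $\sigma\in\Gamma\backslash G(K)/B(K)$, such that
\begin{itemize}
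\item $\overline X=Y\cup\bigsqcup_\sigma\cf(\sigma)$, and $\cf(\sigma)$ meets $Y$ exactly in its initial vertex;
\item $Y$ has finite diameter.
\end{itemize}
In particular, every geodesic ray of $\overline X$ eventually lies in some $\cf(\sigma)$, so there are no irrational cusps.
\end{Thm}

\begin{Cor}\label{main su3}
Let $\F$ be any field and let $L/K$ be a separable quadratic extension that does not split at $P$. The quotient of the tree by $\SU(3)(A)$ is obtained by attaching rays, indexed by $\Pic(A_L)$, to a connected graph of finite diameter.
\end{Cor}

In general, put $X_S=\prod_{v\in S}X_v$. Choose a point $o=(o_v)\in X_S$ with $o_P$ in the apartment of a torus containing $T$. Let $\mathfrak Q$ be the cone obtained from $o$ by translating $o_P$ by the dominant elements of $X_*(T)\otimes\R$. The \textbf{height} $h(g)$ of $g\in G(K)$ is the degree of the least common polar divisor of its entries.

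\begin{Thm}\label{main building}
For every congruence subgroup $\Gamma$ there is a constant $c$ such that $X_S$ is covered by the $\Gamma$-translates of the $c$-neighborhood of
\[\bigcup_{\delta\in G(K),\ h(\delta)\le c}\delta\,\mathfrak Q .\]
\end{Thm}

The tips $\delta o$ form a bounded subset of $X_S$. If $\F$ is finite, there are only finitely many $\delta$, as in Theorem \ref{bkw}.

To treat arbitrary levels $\cK_v$ we need a result in which no curve appears. For a reductive group $G$ over a field $k$, let $G(k)^+$ be the subgroup generated by the $k$-points of the unipotent radicals of the parabolic $k$-subgroups.

\begin{Thm}\label{main width}
Let $k$ be any field and let $G$ be a simply connected, almost $k$-simple, isotropic $k$-group. Let $U,U^-$ be the unipotent radicals of opposite minimal parabolic $k$-subgroups. Then $G(k)^+=\big(U(k)U^-(k)\big)^r$ for some integer $r$.
\end{Thm}

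\begin{Rq}
Isotropy cannot be dropped from Theorem \ref{main building}: in \S\ref{sec example} we give an anisotropic group whose quotient graph has infinite diameter. We do not treat the groups over imperfect constant fields for which (BT) fails. In higher rank our description is only up to bounded distance, so it does not contain the cellular descriptions of \cite{BL,ABS}.
\end{Rq}

\section{Notations and preliminaries}

In \S\ref{sec heights}, \S\ref{sec roots} and \S\ref{sec RR}, the group $G$ is any connected reductive group. These sections also apply to finite separable extensions of $K$, since Riemann-Roch and duality hold for all function fields in one variable \cite[\S1.5]{St}.

\subsection{Heights}\label{sec heights}

Let $\A$ be the ring of adeles and $\pi_v$ a uniformizer at $v$. We use the additive notation $|\xi|_v=-\mathrm{ord}_v(\xi)$, and take the maximum over the entries for a vector or a matrix. For $g\in G(\A)$ put
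\[h(g)=\sum_v\deg(v)\,|g_v|_v .\]
The same formula defines $h(gy)$ for a nonzero $K$-vector $y$ in a representation of $G$. By the product formula, $h(y)\ge0$, and $h(gy)$ depends only on the line $Ky$.

The symbols $c$ and $O(1)$ stand for constants that depend only on the fixed data, and $(e_v)$ for a family of constants that are zero for almost all $v$. The letter $\Omega$ stands for a set of adelic points of bounded height. All of these may change from line to line. A regular function $f$ on $G$ satisfies $|f(g)|_v\le c|g|_v+e_v$. Hence bounded height is preserved by products, inverses and morphisms. Likewise, $g$ changes the height of an adelic vector by at most $c\,h(g)+c$.

A \textbf{lattice} in a vector space $V$ is a product $\Lambda=\prod_v\Lambda_v\subset V(\A)$ of local lattices, almost all of them standard. For a divisor $D=\sum D_v\,v$ we put $\Lambda(D)=\prod\pi_v^{-D_v}\Lambda_v$. We write $H^0(\Lambda)=V(K)\cap\Lambda$ and $H^1(\Lambda)=V(\A)/(V(K)+\Lambda)$.

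Let $\varpi$ be the idele equal to $\pi_P^{-1}$ at $P$ and to $1$ elsewhere. By Riemann-Roch, every divisor is equivalent to a multiple of $P$ plus an effective divisor of bounded degree. Thus a split torus satisfies
\begin{equation}\label{eq torus}
T(\A)=T(K)\cdot\{\lambda(\varpi):\lambda\in X_*(T)\}\cdot\Omega .
\end{equation}

\subsection{Root subgroups}\label{sec roots}

Let $T$ be a maximal split torus of $G$ over a field $k$, with centralizer $M$ and normalizer $N$. Let $B=MU$ and $MU^-$ be opposite minimal parabolic subgroups. For a root $a$, let $U_a\supset U_{2a}$ be its root group. We use the following standard facts.
\begin{itemize}
\item[(G1)] Each $u\in U_a(k)\smallsetminus\{1\}$ can be written uniquely as $u=u'\mu(u)u''$, with $u',u''\in U_{-a}(k)$ and $\mu(u)\in N(k)$. The element $\mu(u)$ lifts the reflection $s_a$, and $\mu(u')=\mu(u)=\mu(u^{-1})^{-1}$ \cite[6.1]{BT1}.
\item[(G2)] The group $U$ has a central filtration, normalized by $M$, whose quotients are $M$-modules on each of which $T$ acts by one positive root. The quotient maps have sections as maps of varieties. In particular $V_1=U_a/U_{2a}$ and $V_2=U_{2a}$ are $M$-modules, and a $T$-equivariant section $V_1\to U_a$ identifies $U_a$ with $V_1\times V_2$ \cite[\S21]{Bo}, \cite[XXVI, 2.1]{SGA}.
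\item[(G3)] If $G$ is simply connected, $T$ is a maximal torus of a split simply connected subgroup whose roots are the non-multipliable roots \cite[7.2]{BoT1}, \cite[4.6]{BoT2}. So the coroots of these roots span $X_*(T)$, and $T(k)\subset G(k)^+$.
\item[(G4)] The group $G(k)^+$ is generated by the $k$-points of the unipotent radicals of any two opposite parabolic subgroups that contain no isotropic simple factor \cite[6.2]{BoT3}.
\end{itemize}

Now take $k=K$. Each $a\in X^*(T)$ extends uniquely to a rational multiple of a $K$-character of $M$. For $m\in M(\A)$ we write $a(m)=\sum_v\deg(v)|a(m_v)|_v$. This homomorphism vanishes on $M(K)$ and is bounded on sets of bounded height.

\begin{Lem}\label{iwasawa}
We have $G(\A)=U(\A)M(\A)\Omega$.
\end{Lem}

\begin{proof}
The map $G\to B\backslash G$ has Zariski local sections over $K$. Embed $B\backslash G$ in a projective space. Choose forms $f_1,\dots,f_r$ of equal degree, with no common zero on it, such that there is a section over each set $\{f_i\neq0\}$. The regular functions on this set are integral over $K[f_1/f_i,\dots,f_r/f_i]$. At a $K_v$-point, choose $i$ with $|f_i|_v$ maximal. The value $g$ of the corresponding section satisfies $|g|_v\le e_v$.
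\end{proof}

Let $e$ span the line $\bigwedge^{\dim U}\mathrm{Lie}(U)$ in $\bigwedge^{\dim U}\mathrm{Lie}(G)$. The group $B$ acts on $e$ by a strictly dominant character $\chi$, which is the highest weight of $T$ in this representation. We put $H(g)=-h(g^{-1}e)$ for $g\in G(\A)$, so that
\begin{equation}\label{eq H}
H(um\omega)=\chi(m)+O(1)\qquad(u\in U(\A),\ m\in M(\A),\ \omega\in\Omega).
\end{equation}

\subsection{Buildings}\label{sec buildings}

Let $G$ be as in \S\ref{sec main}. Let $X_v^M\subset X_v$ be the union of the apartments of the maximal $K_v$-split tori of $M$. This is the extended building of $M$, and $X_*(T)\otimes\R$ acts on it by translations. Let $\cA$ be one of these apartments, with torus $T'$. We use the following facts from \cite[\S\S6--7]{BT1} and \cite[\S5]{BT2}; see also \cite{Pr}.
\begin{itemize}
\item[(B1)] For $\lambda\in X_*(T')$, the element $\lambda(\xi)$ translates $\cA$ by $|\xi|_v\lambda$. Let $b$ be a root of $T'$ and $u\in U_b(K_v)\smallsetminus\{1\}$. The fixed set of $u$ in $\cA$ is a half-apartment $\{b\ge r\}$, the elements $u',u''$ fix $\{b\le r\}$, and $\mu(u)$ is the reflection in the \textbf{wall} $\{b=r\}$ of $u$. If $b$ is non-multipliable, then $U_b$ is a vector group and the wall of $\xi u$ is $\{b=r+|\xi|_v\}$.
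\item[(B2)] The stabilizer in $U(K_v)$ of a point of $\cA$ is the product of its intersections with the root groups. Also $X_v=U(K_v)X^M_v$.
\item[(B3)] A minimal parabolic $K_v$-subgroup $Q\supset T'$ defines a retraction $\rho_Q:X_v\to\cA$. It is invariant under the unipotent radical of $Q$ and does not increase distances. It maps a segment with vector $\lambda$ to a path whose displacement lies in the convex hull of the Weyl orbit of $\lambda$. The same holds in $X_v^M$, with the Weyl group $W_M$ of $M$.
\item[(B4)] For almost all $v$, which we call \textbf{good}, $G(\cO_v)$ is the stabilizer of a hyperspecial vertex $o_v\in X_v^M$. If $o_v\in\cA$, then $G(K_v)o_v\cap\cA=o_v+X_*(T')$. Moreover, for $b$ non-multipliable and $r\in\Z$, the hyperplane $\{x:b(x-o_v)=r\}$ is the wall of an element of $U_b(K_v)$.
\end{itemize}
At the other places we fix any vertex $o_v\in X^M_v$. We normalize the metrics by $\|\lambda\|^2=\sum\beta(\lambda)^2$, the sum being over the absolute roots. As $v$ varies, only finitely many configurations of lattices and roots occur. So the constants that come from them are independent of $v$. In particular, the Cartan decomposition gives
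\begin{equation}\label{eq dist}
\dist(o_v,go_v)\le c|g|_v+e_v,\qquad |g|_v\le c\dist(o_v,go_v)+e_v,
\end{equation}
with $e_v=0$ at the good places.

\section{Riemann-Roch and reduction}\label{sec RR}

Consider the following property of $G$.
\begin{itemize}
\item[(V)] Let $V$ be an $M$-module on which $T$ acts by a single weight $a$, and let $\Lambda$ be a lattice in $V$. There is a constant $c$ such that $H^1(m\Lambda(D))=0$ for all $m\in M(\A)$ and all divisors $D$ with $a(m)+\deg D\ge c$.
\end{itemize}
For split groups, (V) is Riemann-Roch for line bundles. We first derive some consequences of (V), and then use the split case of these to prove (V) in general. Put $\eps=1/(1+\dim G)$.

\begin{Lem}\label{dirichlet}
Assume (V), and let $V,a,\Lambda$ be as there, with $\dim V\le\dim G$. Put $E=m\Lambda(D)$ and $d=-a(m)-\deg D$. For each $y\in V(\A)$ there is an effective divisor $Z$ such that
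\[y\in V(K)+E(Z),\qquad\deg Z\le(1-\eps)\max(d,0)+c.\]
\end{Lem}

\begin{proof}
This is Dirichlet's argument. By (V), $\dim H^1(E(nP))\le\dim V\cdot\max(d-n\deg P+c,0)$. On the other hand, $\dim H^0(\cO(nP))\ge n\deg P-c$. So the second dimension exceeds the first for some $n\ge0$ with $n\deg P\le(1-\eps)\max(d,0)+O(1)$. Hence there is a nonzero $q\in H^0(\cO(nP))$ with $qy\in V(K)+E(nP)$. Take $Z=nP+\mathrm{div}(q)$.
\end{proof}

\begin{Lem}\label{unipotent}
Assume (V). Let $\cK=\prod_v\cK_v$, where $\cK_v$ is an open subgroup of $G(K_v)$, equal to $G(\cO_v)$ for almost all $v$. Given $\Omega$, there is a constant $c$ with the following property. If $g=um\omega\in U(\A)M(\A)\Omega$ and $a(m)\ge c$ for all simple roots $a$, then
\[U(\A)=U(K)\cdot\big(U(\A)\cap g\cK g^{-1}\big).\]
\end{Lem}

\begin{proof}
The group $\omega\cK\omega^{-1}$ contains the principal congruence subgroup of a divisor of bounded degree. Let $V=U_i/U_{i+1}$ be a quotient of the filtration (G2), and fix a lattice $\Lambda$ in it. A section $V\to U_i$ sending $0$ to $1$ maps $\Lambda(-D)$ into $\omega\cK\omega^{-1}$, for some $D$ of bounded degree. As $u$ acts trivially on $V$, the image of $U_i(\A)\cap g\cK g^{-1}$ in $V(\A)$ contains $m\Lambda(-D)$. By (V), it maps onto $V(\A)/V(K)$. We conclude by descending induction on $i$.
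\end{proof}

\begin{Prop}\label{reduction}
Assume (V). Then
\[G(\A)=G(K)^+\cdot\{m\in M(\A):a(m)\ge-c\text{ for all simple roots }a\}\cdot\Omega.\]
\end{Prop}

\begin{proof}
On each coset $G(K)^+g$, the integer-valued function $H$ is bounded above. So we may assume that it attains its maximum at $g=um\omega$, written as in Lemma \ref{iwasawa}. Let $a$ be a simple root with $d:=-a(m)>0$. We show that $d$ is bounded.

Write $u=u_1u_a$, where $u_a\in U_a(\A)$ and $u_1$ lies in the unipotent radical of the parabolic subgroup generated by $B$ and $U_{-a}$. Fix lattices $\Lambda_j$ in $V_j$. Apply Lemma \ref{dirichlet} first to $m\Lambda_1$ and then to $m\Lambda_2(2Z_1)$. We get $\delta\in U_a(K)$ such that $y=m^{-1}\delta u_am$ has coordinates
\[y_1\in\Lambda_1(Z_1),\qquad y_2\in\Lambda_2(2Z_1+Z_2),\]
where $Z_1,Z_2\ge0$, $\deg Z_1\le(1-\eps)d+c$ and $\deg Z_2\le2(1-\eps)\max(d-\deg Z_1,0)+c$. The divisor $t=Z_1+\frac12Z_2$ therefore satisfies $\deg t\le(1-\eps^2)d+c$.

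Let $w=\mu(u_0)$ for a fixed $u_0\in U_a(K)\smallsetminus\{1\}$. The vector $w^{-1}e$ spans an $M$-stable line of weight $s_a\chi=\chi-ra$, with $r>0$. The components of $y^{-1}w^{-1}e$ have weights $s_a\chi+ja$, with $0\le j\le r$. By $T$-equivariance, the $j$-th component is a polynomial in $(y_1,y_2)$ of weighted degree $j$. Hence $h(y^{-1}w^{-1}e)\le r\deg t+c$. Since the conjugate of $u_1$ by $w\delta$ fixes $e$, we get
\[H(w\delta g)=H(wmy)+O(1)\ge\chi(m)+rd-r\deg t-c\ge H(g)+r\eps^2d-c.\]
By maximality, $d$ is bounded.

It remains to remove $u$. Fix $s\in T(\A)$ with $a(s)$ large for all simple $a$. Lemma \ref{unipotent}, applied to $ms$ and $\cK=\prod G(\cO_v)$, gives $um\in U(K)\,m\,s\cK s^{-1}$, and $s\cK s^{-1}$ has bounded height.
\end{proof}

\begin{Prop}\label{V}
Property (V) holds for every connected reductive $K$-group.
\end{Prop}

\begin{proof}
We claim that, if $T$ acts on an $M$-module $V$ by the single weight $a$, then
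\begin{equation}\label{eq mahler}
h(m^{-1}y)\ge-a(m)-c\qquad(m\in M(\A),\ y\in V(K)\smallsetminus\{0\}).
\end{equation}
This implies (V). Indeed, if $H^1(m\Lambda(D))\ne0$, duality gives a nonzero linear form $\varphi$ on $V$ that maps $m\Lambda(D)$ into the lattice of a fixed canonical divisor. Then $h(m^{-1}\varphi)+\deg D\le c$, and \eqref{eq mahler} for the dual module gives $a(m)+\deg D\le c$.

Let $L/K$ be a finite Galois extension that splits $M$. We divide heights and degrees over $L$ by $[L:K]$. Fix a split maximal torus and a Borel subgroup $B'$ of $M_L$ containing it. Proposition \ref{reduction} for $M_L$ and \eqref{eq torus} give $m=\gamma\lambda(\varpi)\omega$, with $\gamma\in M(L)$ and $\omega$ of bounded height. After subtracting a fixed cocharacter from the $\omega$ side, we may take $\lambda$ dominant.

Write $V_L=\bigoplus V_\eta$ for the weight decomposition, and put $r_\eta=\eta(\lambda(\varpi))\in\R$. There is a constant $c_1$ such that $h(m^{-1}\gamma y)\ge-r_\eta-c_1$ whenever $y_\eta\neq0$, and $h(m^{-1}\gamma y)\le-r_\eta+c_1$ for $y$ in a fixed basis of $V_\eta$. It suffices to show that $r_\eta=a(m)+O(1)$ for all $\eta$. The mean of the $r_\eta$, counted with multiplicity, is $a(m)+O(1)$, as one sees from the $K$-character $\det V$. So we only need to bound the gaps between the $r_\eta$.

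Let $(r-\ell,r+\ell)$ be such a gap, with $\ell>c_1$. The space $W=\gamma\bigoplus_{r_\eta>r}V_\eta$ is the span of the vectors $y$ with $h(m^{-1}y)\le-r$. Since $m$ is Galois invariant, $W$ is defined over $K$. Since $\lambda$ is dominant, $W$ is stable under $\gamma B'\gamma^{-1}$. Its reduced stabilizer is thus a parabolic subgroup, defined over $L$ and Galois stable. As $M$ has no proper parabolic $K$-subgroup, $W$ is $M$-stable. Using the $K$-character $\det W$, the mean of the $r_\eta$ over $W$ is again $a(m)+O(1)$. But it exceeds the mean over $V$ by at least $2\ell/\dim V$. Hence $\ell$ is bounded.
\end{proof}

\section{Descent in the anisotropic kernel}\label{sec descent}

Let $G$ be as in \S\ref{sec main}. We now replace $M(\A)$ by $T(\A)$ in Proposition \ref{reduction}. For finite $\F$, this is the compactness of the adelic quotient of $M/T$.

\subsection{An order on \texorpdfstring{$X_v^M$}{the building of M}}

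Let $\theta\in X_*(T)\otimes\Q$ take the value $1$ on all simple roots. Fix a place $v$ and an apartment $\cA\subset X_v^M$ with torus $T'$. Let $\Phi_U$ be the set of non-multipliable roots of $T'$ in $U$. For a minimal parabolic $K_v$-subgroup $Q$ with $T'\subset Q\subset B$, let $\cC_Q$ be the cone spanned by the $Q$-positive coroots. Put $\cC=\bigcap_Q\cC_Q$. This convex cone is stable under $W_M$.

As $G$ is almost $K$-simple, $\theta$ is nontrivial on each simple factor of $G_{K_v}$. It is also $Q$-dominant, so it lies in the interior of $\cC$. For $x,y\in X_v^M$, we write $x\preceq y$ if $y-x\in\cC$ in some, and hence any, apartment of $X_v^M$ containing both. For the first assertion below, compare \cite[\S3.1]{W}.

\begin{Lem}\label{order}
\begin{enumerate}
\item The cone $\cC$ is spanned by the $b^\vee$ with $b\in\Phi_U$. Each element of $\cC\cap X_*(T')$ is a sum of such coroots.
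\item The relation $\preceq$ is transitive.
\item If $y,y'\in X^M_v$ and $U(K_v)y$ meets $U^-(K_v)y'$, then $y\preceq y'$.
\end{enumerate}
\end{Lem}

\begin{proof}
1. These coroots lie in $\cC$, and $\cC$ is rational, so it suffices to consider $\lambda\in\cC\cap X_*(T')$. Choose $Q$ so that $\lambda$ is antidominant for $Q\cap M$. By (G3), $\lambda$ is a sum of $Q$-positive coroots of non-multipliable roots. Take such a sum with the fewest terms. No two terms add up to a coroot, so their pairwise inner products are nonnegative. Each term $b^\vee$ thus has $b(\lambda)>0$, and $b$ is not a root of $M$.

2. If $x\preceq y\preceq z$, retract $X_v^M$ onto an apartment containing $x$ and $z$. By (B3), the images of $[x,y]$ and $[y,z]$ have displacements in $\cC$.

3. Let $x=uy=u^-y'$, and choose $\cA$ containing $y$ and $y'$. For each $Q$ we have $\rho_Q(x)=y$. For large $t$, the element $u^-$ fixes $y'-t\theta$, so this point is joined to $x$ by a segment with vector $t\theta$. The Weyl orbit of $t\theta$ lies in $t\theta-\cC_Q$. By (B3), $y-(y'-t\theta)\in t\theta-\cC_Q$, that is, $y'-y\in\cC_Q$.
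\end{proof}

\subsection{Groups of rank one}

Assume that $G$ has $K$-rank one, with simple root $a$, so that $U=U_a$. Fix $w=\mu(u_0)$ with $u_0\in U(K)\smallsetminus\{1\}$. Note that $2\theta=a^\vee\in X_*(T)$, and that $\theta=(2a)^\vee\in X_*(T)$ if $V_2\neq0$. The elements of $M(K)w$ reverse both $\preceq$ and $\theta$.

\begin{Lem}\label{flip}
Let $u\in U(K)\smallsetminus\{1\}$ and $z,z'\in X_v^M$. If $uz\in U^-(K_v)z'$, then $\mu(u)z\preceq z'$.
\end{Lem}

\begin{proof}
From $u=u'\mu(u)u''$ we get $u''z\in U(K_v)\mu(u)^{-1}z'$. By Lemma \ref{order}, $\mu(u)^{-1}z'\preceq z$. Now apply $\mu(u)$.
\end{proof}

Write $o$ for the family of all the $o_v$. For $x\in N(K)M(\A)o$ put
\[d(x)=\sum_v\deg(v)\,a(o_v-x_v),\]
where $a$ is viewed as a rational character of $M$. Then $d(mx)=d(x)-a(m)$ and $d(wx)=-d(x)+O(1)$. The form $a$ is a positive multiple of $\chi$, so it is positive on the $b^\vee$ with $b\in\Phi_U$. Hence, if $x\preceq o$ at every place, $d(x)$ is comparable to $\sum\deg(v)\dist(x_v,o_v)$.

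\begin{Prop}\label{step}
There are constants $\eta>0$ and $c$ with the following property. If $x\in N(K)M(\A)o$ and $x\preceq o$, there are $u\in U(K)\smallsetminus\{1\}$ and $s\in T(\A)$ such that $x'=s\mu(u)x$ satisfies
\[x'\preceq o,\qquad d(x')\le(1-\eta)\,d(x)+c.\]
\end{Prop}

\begin{proof}
Put $d=d(x)$.

\emph{Step 1: a direction at each place.} In an apartment containing $x_v$ and $o_v$, write $o_v-x_v=\sum_{b\in\Phi_U}n_bb^\vee$ with $n_b\ge0$. At a good place we take the $n_b$ integral, by (B4) and Lemma \ref{order}. Let $b=b_v$ be a root with $n_b$ maximal. Choose $u_v\in U_b(K_v)$ whose wall is $\{y:b(y-x_v)=k_v\}$, where $k_v=n_b$ if $v$ is good and $n_b-1<k_v\le n_b$ otherwise. This is possible by (B4) and (B1). Then $\sum_{k_v>0}\deg(v)k_v\ge d/c-c$.

We have $b_v(\theta)\in\{1,2\}$. Choose $j\in\{1,2\}$ with $V_j\ne0$ such that the set $\Sigma$ of places with $k_v>0$ and $b_v(\theta)=j$ carries at least half of this sum. Thus
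\[\kappa:=\sum_{v\in\Sigma}\deg(v)k_v\ge d/c-c.\]
For $v\notin\Sigma$, replace $u_v$ by $1$.

\emph{Step 2: a local condition.} Let $t_v\in\R$ and $z=x_v+t_v\theta$. Suppose that $u\in U(K)\smallsetminus\{1\}$ satisfies
\begin{equation}\label{eq local}
u=(\xi u_v)\,n\quad\text{with }\xi\in K_v,\ |\xi|_v\le jt_v,\quad n\in U(K_v),\ nz=z.
\end{equation}
We claim that $\mu(u)z\preceq o_v+t_v\theta$. If $\xi u_v$ fixes $z$, Lemma \ref{flip} gives $\mu(u)z\preceq z\preceq o_v+t_v\theta$. Otherwise, the wall of $\xi u_v$ is $\{y:b(y-z)=k'\}$ with $0<k'\le k_v$. By (B1), $uz\in U_{-b}(K_v)(z+k'b^\vee)$. Hence $\mu(u)z\preceq z+k'b^\vee\preceq o_v+t_v\theta$, since $k'\le n_b$. The claim follows by transitivity.

\emph{Step 3: a global solution.} Write $x=mo'$, with $m\in M(\A)$ and $o'\in\{o,wo\}$. Then $a(m)=-d+O(1)$. Once and for all, choose lattices $\Lambda_1,\Lambda_2$ such that $\Lambda_2$ and the section of $\Lambda_1$ fix both $o$ and $wo$. Let $D$ be any divisor. Conjugating by $\theta$ in the adjoint group, we see that each element of $m\Lambda_1(D)$ lifts to an element of $U(\A)$ fixing $x+D\theta$. By (B1) and (B2), the group $m\Lambda_2(D)$ fixes $x+\frac12D\theta$.

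Let $\bar u_v$ be the image of $u_v$ in $V_j(K_v)$, and put $E=m\Lambda_j+\sum_{v\in\Sigma}\cO_v\bar u_v$. If $\pi_v^i\bar u_v\in m\Lambda_{j,v}$, then $\pi_v^iu_v$ fixes $x_v$ by (B2), so $i\ge k_v$. Hence $\dim_\F(E/m\Lambda_j)\ge\kappa$. By Riemann-Roch,
\[\dim H^0(E(rP))\ge\dim V_j\cdot(r\deg P-jd)+\kappa-c.\]
So there are an integer $r$ with $r\deg P=jd-\eps\kappa+O(1)$ and a nonzero $y\in H^0(E(rP))$.

If $j=2$, take $u=y$ and $t=\frac12rP$. Then \eqref{eq local} holds at every place.

If $j=1$, lift $y$ to an element $\tilde u\in U(\A)$ whose components have the form \eqref{eq local} for $t=rP$. Lift it also to $u\in U(K)$. Then $\tilde u^{-1}u\in V_2(\A)$. Apply Lemma \ref{dirichlet} to $m\Lambda_2(2rP)$ and multiply $u$ by an element of $V_2(K)$. We obtain
\[u\in\tilde u\cdot m\Lambda_2(2rP+Z),\qquad Z\ge0,\quad\deg Z\le2(1-\eps)\eps\kappa+c,\]
with $Z=0$ if $V_2=0$. The stabilizer of $x_v+t_v\theta$ in $U(K_v)$ grows with $t_v$. Therefore \eqref{eq local} holds at every place for $t=rP+\frac12Z$.

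In both cases $u\ne1$, $\deg t\le d-\eps^2\kappa+c$, and $2t_v\theta\in X_*(T)$ for all $v$.

\emph{Step 4: conclusion.} Step 2 gives $\mu(u)x-t\theta\preceq o+t\theta$. So $x'=\mu(u)x-2t\theta$ satisfies $x'\preceq o$, and it has the form $s\mu(u)x$. Since $a$ vanishes on $M(K)$,
\[d(x')=-d+2\deg t+O(1)\le d-2\eps^2\kappa+c\le(1-\eta)d+c.\qedhere\]
\end{proof}

\begin{Cor}\label{log}
For each $g\in N(K)M(\A)$ there are $s\in T(\A)$ and $u_1,\dots,u_r\in U(K)\smallsetminus\{1\}$ such that
\[h\big(s\,\mu(u_r)\cdots\mu(u_1)\,g\big)\le c,\qquad r\le c\log(2+h(g)).\]
\end{Cor}

\begin{proof}
Since $\theta$ is interior to $\cC$, \eqref{eq dist} gives $s\in T(\A)$ with $sgo\preceq o$ and $d(sgo)\le c\,h(g)+c$. Iterate Proposition \ref{step} until $d$ is bounded, and use \eqref{eq dist} again.
\end{proof}

\subsection{Groups of arbitrary rank}

For a simple root $a$, let $G_a$ be the subgroup generated by $U_a$ and $U_{-a}$. It is the isotropic factor of the derived group of a Levi subgroup. So it is simply connected, almost $K$-simple, of $K$-rank one, and it satisfies (BT). The group $M_a=M\cap G_a$ is normal in $M$.

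\begin{Thm}\label{adelic}
We have $G(\A)=G(K)^+\cdot\{\lambda(\varpi):\lambda\in X_*(T)\text{ dominant}\}\cdot\Omega$.
\end{Thm}

\begin{proof}
Each component of the absolute Dynkin diagram of $M$ is joined to a node outside $M$. Hence each simple factor of $M$ lies in some $G_a$. It follows that, for $Q\subset B$, each simple coroot over $K_v$ is a cocharacter of some $M_a$.

Let $m\in M(\A)$. In an apartment containing $o_v$ and $mo_v$, the vector $mo_v-o_v$ is a combination of these coroots, and an integral one if $v$ is good. Therefore $m=m_1\cdots m_l\,\omega$, where $m_i\in M_{a_i}(\A)$, the $a_i$ are the simple roots, and $\omega\in M(\A)$ has bounded height.

By Corollary \ref{log}, $m_1=\gamma_1s_1\omega_1$, with $\gamma_1\in M(K)\cap G(K)^+$, $s_1\in T(\A)$ and $\omega_1\in M(\A)$ of bounded height. (If $r$ is odd there, multiply by $w$.) Move $\omega_1$ to the right. This replaces the other $m_i$ by conjugates, which still lie in $M_{a_i}(\A)$. Repeating the argument, and using \eqref{eq torus} and (G3), we get $m\in\big(M(K)\cap G(K)^+\big)\lambda(\varpi)\Omega$.

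If $a(m)\ge-c$ for all simple $a$, then $\lambda$ is within bounded distance of a dominant cocharacter. We conclude by Propositions \ref{reduction} and \ref{V}.
\end{proof}

\section{Bounded generation of \texorpdfstring{$G(k)^+$}{G(k)+}}

Let $G$ and $k$ be as in Theorem \ref{main width}. We may assume that $k$ is infinite. Let $\cN_n\subset N(k)$ be the set of elements $\mu(u_1)\cdots\mu(u_r)s$, where $r\le n$, $s\in T(k)$ and the $u_i$ are nontrivial elements of root groups. It is stable under conjugation by $N(k)$.

\begin{Lem}\label{rewrite}
A product of $n$ elements of $U(k)\cup U^-(k)$ lies in $U(k)\cN_{cn}U(k)$. If it lies in $N(k)$, then it lies in $\cN_{cn}$.
\end{Lem}

\begin{proof}
The group $U^-$ is conjugate to $U$ by a fixed product of elements $w=\mu(u_0)$, with $u_0\in U_a(k)$ and $a$ simple. So it suffices to show that $xuw\in U(k)\cN_{n+2}U(k)$ for $x\in\cN_n$ and $u\in U(k)$. Write $u=u_au_1$ with $u_a\in U_a(k)$ and $w^{-1}u_1w\in U(k)$. If $u_a=1$ or $xU_ax^{-1}\subset U$, then $xuw\in U(k)xwU(k)$. Otherwise, writing $u_a=u'\mu(u_a)u''$ gives $xuw\in U(k)x\mu(u_a)wU(k)$. The last assertion follows from uniqueness in the Bruhat decomposition.
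\end{proof}

\begin{Prop}\label{words}
We have $N(k)\cap G(k)^+=\cN_n$ for some $n$.
\end{Prop}

\begin{proof}
By Lemma \ref{rewrite}, this group is the union of the $\cN_n$. Assume first that $G$ has rank one. Let $\ell$ be the word length with respect to the $\mu(u)$, computed modulo $T(k)$. We work over $K=k(t)$, where $G$ still has rank one and satisfies (BT).

\emph{A path.} Let $x=\mu(u_1)\cdots\mu(u_n)$, with $u_i\in U(k)$ and $\ell(x)=n$. Interpolate linearly in the coordinates of $U$ to get $u_i(t)\in U(K)$ with $u_i(1)=u_i$ and $u_i(0)=u_0^{(-1)^{i-1}}$. As $\mu$ is a fixed rational map, $x(t)=\prod\mu(u_i(t))$ has height at most $cn$. Moreover, $x(1)=x$ and $x(0)\in\{1,w\}$. By Corollary \ref{log}, there is an element
\[z=s\,\mu(v_r)\cdots\mu(v_1)\,x(t),\qquad v_i\in U(K)\smallsetminus\{1\},\quad r\le c\log(2+n),\]
of bounded height. The product formula shows that $a(s)$ is bounded. So, by \eqref{eq torus}, we may take $s\in T(K)$.

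\emph{Specialization.} For $p\in\{0,1\}$, embed $K$ in $E=k((\tau))$ by $t=p+\tau^2$. Reduction modulo $\tau$ defines a homomorphism
\[\mathrm{sp}_p:N(k[[\tau]])\,T(E)\to N(k)/T(k).\]
Let $u\in U(K)\smallsetminus\{1\}$. Its coordinates have even valuation in $\tau$. Hence some $T(E)$-conjugate of $u$ is integral, with reduction $\bar u\neq1$. As $\bar u$ lies in the open cell on which $\mu$ is regular, $\mathrm{sp}_p(\mu(u))$ is defined and equals the class of $\mu(\bar u)$. Consequently $\mathrm{sp}_p(z)$ is defined, and
\begin{equation}\label{eq length}
n=\ell(x)\le2r+1+\ell\big(\mathrm{sp}_1(z)\,\mathrm{sp}_0(z)^{-1}\big).
\end{equation}
The image of $z$ in $(N/T)(K)$ is regular at $0$ and $1$. By Hilbert's Theorem 90, $z$ itself becomes regular at both points after multiplication by an element $\lambda_0(t)\lambda_1(t-1)\in T(K)$. The cocharacters $\lambda_0,\lambda_1$ are bounded because $h(z)$ is. So we may assume that $z$ is regular at $0$ and $1$.

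\emph{Paths of bounded height.} We use a theorem of Gille \cite[Th.~7.2]{Gi}. For a simply connected, absolutely almost simple, isotropic group over a field $k'$, two $k'$-points joined by a rational path are congruent modulo $G(k')^+$. The statement passes to Weil restrictions.

It implies that, for paths $z$ of bounded height regular at $0$ and $1$, the element $z(1)z(0)^{-1}$ is a product of boundedly many elements of $U(k)\cup U^-(k)$. Indeed, a sequence of counterexamples would define a rational path over an ultrapower $k'$ of $k$. By \L o\'s's theorem, its endpoints would not be congruent modulo $G(k')^+$.

By Lemma \ref{rewrite}, the last term of \eqref{eq length} is bounded. So $n\le c\log(2+n)+c$, and $n$ is bounded.

\emph{Arbitrary rank.} For a non-divisible root $a$, let $M_a^+$ be the group generated by the products $\mu(u)\mu(u_1)$ with $u,u_1\in U_a(k)\smallsetminus\{1\}$. These groups are normal in $M(k)$ and are permuted by $N(k)$. By the case of rank one, each of them lies in some $\cN_n$. Hence so does the normal subgroup $T(k)\prod_aM_a^+$ of $N(k)$. Modulo this subgroup, each $\mu(u)$ is congruent to an element of the normalizer of $T$ in the split subgroup of (G3). So it has finite index in $N(k)\cap G(k)^+$, and the result follows.
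\end{proof}

\begin{proof}[Proof of Theorem \ref{main width}]
We have $G(k)^+=U(k)\cN_nU(k)$ by Lemma \ref{rewrite} and Proposition \ref{words}. Each $\mu(u)$ is a product of three root elements. By (G3), each element of $T(k)$ is a product of boundedly many of them.
\end{proof}

\section{Strong approximation with bounded height}

We return to the setting of \S\ref{sec main}. Call a subset of $G(K_v)$ \textbf{elementary} if it lies in a product of finitely many bounded subsets of $U(K_v)$ and $U^-(K_v)$.

\begin{Lem}\label{one place}
For each place $v$, every bounded subset of $G(K_v)^+$ is elementary.
\end{Lem}

\begin{proof}
Fix an apartment of $X^M_v$ through $o_v$, with torus $T'$ and normalizer $N'$. By (G4), finite subsets of $G(K_v)^+$ are elementary. Each root of $T'$ is conjugate under the Weyl group to a dominant root. The latter has full support in its irreducible component, so it occurs in $U$. As the Weyl group has representatives in $G(K_v)^+$, bounded subsets of all root groups are elementary. By (G3), so are bounded subsets of $T'(K_v)$.

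A bounded set meets only finitely many double cosets of an Iwahori subgroup. By the Iwahori decomposition, we are reduced to a bounded set of elements $x\in N'(K_v)\cap G(K_v)^+$. Proposition \ref{words}, applied to the simple factors of $G_{K_v}$, gives $x=\mu(u_1)\cdots\mu(u_r)s$ with $r$ bounded and $s\in T'(K_v)$.

Conjugating $u_i$ by $T'(K_v)$ changes $\mu(u_i)$ by an element of $T'(K_v)$. So we may assume that the walls of the $u_i$ are at bounded distance from $o_v$. By (B1), the elements $u_i,u_i',u_i''$ are then bounded. Hence $s$ is bounded too.
\end{proof}

\begin{Lem}\label{good places}
There is a constant $c$ such that, for all good $v$, each $g\in G(K_v)$ lies in $u_1\cdots u_rG(\cO_v)$, with $r\le c$, $u_i\in U(K_v)\cup U^-(K_v)$ and $|u_i|_v\le c|g|_v$.
\end{Lem}

\begin{proof}
Write $go_v=uy$, with $u\in U(K_v)$ and $y\in X_v^M$. Choose an apartment of $X_v^M$ containing $o_v$ and $y$, and put $\lambda=y-o_v\in X_*(T')$. By (B3), $\|\lambda\|\le\dist(o_v,go_v)$. So \eqref{eq dist} gives $|u|_v\le c|g|_v$.

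As $\theta$ is interior to $\cC$, the vector $\lambda$ is a difference of two elements of $\cC\cap X_*(T')$ of norm at most $c\|\lambda\|$. By Lemma \ref{order}, $\lambda=\sum_{b\in\Phi_U}n_bb^\vee$, where the $n_b$ are integers of absolute value at most $c\|\lambda\|$. Choose $u_b\in U_b(K_v)$ with wall through $o_v$. The translation by $n_bb^\vee$ is induced by $\mu(\pi_v^{-n_b}u_b)\mu(u_b)$. This is a product of six elements of $U_{\pm b}(K_v)$, each of which fixes a point within distance $c\|\lambda\|$ of $o_v$. Apply \eqref{eq dist} once more.
\end{proof}

\begin{Prop}\label{SA}
Let $\cK=\prod_{v\notin S}\cK_v$ be as in \S\ref{sec main}. Let $g=(g_v)_{v\notin S}$ be an adelic point with $g_v\in G(K_v)^+$ for all $v$. Then $g\in\delta\cK$ for some $\delta\in G(K)$ whose height is bounded in terms of $h(g)$.
\end{Prop}

\begin{proof}
Fix a bound on $h(g)$. Apply Lemma \ref{good places} at the good places with $\cK_v=G(\cO_v)$, and Lemma \ref{one place} at the finitely many others. We get $g\in u_1\cdots u_r\cK$, where $r$ is bounded and the $u_i$ are adelic points of bounded height, alternately of $U$ and $U^-$. Set their components at $S$ equal to $1$.

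Identify $U$ and $U^-$ with affine spaces. Multiplication is polynomial in the coordinates. So there is an effective divisor $D$ of bounded degree, with $D_v\le c\max_i|u_i|_v+e_v$, that has the following property. If the coordinates of $\delta_i$ and $u_i$ are congruent modulo $\pi_v^{D_v}$ for all $i$ and all $v\notin S$, then $\delta_1\cdots\delta_r\in u_1\cdots u_r\cK$.

Now $H^1(\cO(nP-D))=0$ for a bounded $n$. So there are $K$-points $\delta_i$ whose coordinates differ from those of $u_i$ by elements of the lattice $\cO(nP-D)$. They have bounded height, and we take $\delta=\delta_1\cdots\delta_r$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main building}]
View $g\in G_S=\prod_{v\in S}G(K_v)$ as an adelic point that is trivial outside $S$. By Theorem \ref{adelic}, $g=\gamma_0\lambda(\varpi)\omega$, with $\gamma_0\in G(K)^+$, $\lambda$ dominant and $\omega$ of bounded height. Outside $S$ we have $\gamma_0^{-1}=\omega$. Proposition \ref{SA} gives $\delta\in G(K)$ of bounded height such that $\gamma:=\gamma_0\delta^{-1}\in\Gamma$. Thus, in $G_S$,
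\begin{equation}\label{eq siegel}
g=\gamma\,\delta\,\lambda(\varpi)\,\omega_S,
\end{equation}
with $\omega_S$ in a fixed bounded set. So $go$ is at bounded distance from $\gamma\delta\mathfrak Q$. Finally, every point of $X_S$ is at bounded distance from $G_So$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main tree}]
Here $G$ has rank one over both $K$ and $K_P$, and it acts on $X_P$ without inversions. We identify $G(K)/B(K)$ with a set of ends of $X_P$, which we call rational. In the definition of $H$, replace the standard norms by those of lattices stable under $\cK_v$ for $v\ne P$, and under the stabilizer of $o_P$ at $P$. This changes $H$ by a bounded function.

For a rational end $\xi=\delta B(K)$ and $g\in G(K_P)$, put
\[\beta_\xi(go_P)=H(\delta^{-1}g),\]
where $\delta$ is embedded diagonally and $g$ only at $P$. This is well defined, and $\beta_{\gamma\xi}(\gamma x)=\beta_\xi(x)$ for $\gamma\in\Gamma$. The stabilizer of $\xi$ in $G(K_P)$ is transitive on $G(K_P)o_P$, and it shifts $\beta_\xi$ through the character $\chi$. So $\beta_\xi$ extends to a Busemann function on $X_P$, which increases toward $\xi$ with a slope independent of $\xi$. Let $\cH_\xi$ be the subtree spanned by the vertices with $\beta_\xi\ge c_0$, for a large constant $c_0$.

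\emph{The subtrees $\cH_\xi$ are disjoint.} Two distinct rational ends can be written as $\xi=\delta B(K)$ and $\xi'=\delta wB(K)$. Write $\delta^{-1}g=um\omega$. The component of weight $-\chi$ of $u^{-1}we$ is $we$. Hence $\beta_{\xi'}(go_P)\le-\chi(m)+c$, while $\beta_\xi(go_P)=\chi(m)+O(1)$ by \eqref{eq H}. So $\beta_\xi+\beta_{\xi'}$ is bounded above, uniformly in $\xi$ and $\xi'$.

\emph{Each $\cH_\xi$ maps onto a ray.} Let $x\in\cH_\xi$ be a vertex, and put $U_\xi=\delta U\delta^{-1}$. The group $U_\xi(K_P)$ is transitive on the level set of $\beta_\xi$ through $x$. Choose $g\in G(K_P)$ that maps a fixed edge at $o_P$ to an edge containing $x$, and let $\cK_P$ be the stabilizer of the fixed edge. By \eqref{eq H}, Lemma \ref{unipotent} applies to $\delta^{-1}g$ when $c_0$ is large. It gives
\[U_\xi(\A)=U_\xi(K)\big(U_\xi(\A)\cap g\cK g^{-1}\big),\qquad\cK=\textstyle\prod_v\cK_v.\]
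Write $u\in U_\xi(K_P)$ accordingly as $u=\gamma k$. The components outside $P$ show that $\gamma\in\Gamma$, and the component at $P$ shows that $ux=\gamma x$. Thus the stabilizer $\Gamma_\xi$ is transitive on each level of $\cH_\xi$. It preserves $\beta_\xi$, and an edge of $\cH_\xi$ is determined by its lower vertex. So $\Gamma_\xi\backslash\cH_\xi$ is a ray.

By disjointness, this ray embeds in $\overline X$, and distinct orbits $\sigma=\Gamma\xi$ give disjoint rays $\cf(\sigma)$. Let $Y$ be the image of the subgraph formed by the edges that lie in no $\cH_\xi$. Only the lowest vertices of $\cH_\xi$ lie on such edges. So $\cf(\sigma)$ meets $Y$ exactly in its initial vertex, and $Y$ is connected because $\overline X$ is.

\emph{The graph $Y$ has finite diameter.} Let $x$ be a lift of a vertex of $Y$. Then $\beta_\xi(x)\le c$ for all rational $\xi$. Choose $g$ with $\dist(x,go_P)\le1$, and write it as in \eqref{eq siegel}. As $\delta$ has bounded height, the end $\xi=\gamma\delta B(K)$ satisfies
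\[\beta_\xi(go_P)=\chi(\lambda(\varpi))+O(1).\]
So the dominant cocharacter $\lambda$ is bounded, and $x$ is at bounded distance from $\gamma o_P$. A shortest path in $\overline X$ between two vertices of $Y$ stays in $Y$. This finishes the proof.
\end{proof}

\section{Applications}

\subsection{The cusps of \texorpdfstring{$\SU(3)$}{SU(3)}}

As in \cite{ABLL}, let $G$ be the special unitary group of the form $x_{-1}\bar x_1+x_0\bar x_0+x_1\bar x_{-1}$ on $L^3$, and let $\Gamma=G(K)\cap\SL_3(A_L)$. For $v\neq P$, let $\cK_v$ be the group of integral matrices in $G(K_v)$.

\begin{proof}[Proof of Corollary \ref{main su3}]
As $G$ is quasi-split, Theorem \ref{main tree} applies, and it remains to count the cusps. We claim that $G(K_v)=\cK_vB(K_v)$ for $v\ne P$. If $v$ splits in $L$, this is the Iwasawa decomposition of $\SL_3$. Otherwise, let $(x_{-1},x_0,x_1)$ be a primitive isotropic vector. One of $x_{\pm1}$ is a unit, for otherwise $x_0$ would not be a unit either. Using the antidiagonal matrix with entries $-1$ and scaling, we may assume that $x_1=1$. The vector is then the last column of the matrix
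\[\begin{pmatrix}1&-\bar x_0&x_{-1}\\0&1&x_0\\0&0&1\end{pmatrix}\in\cK_v.\]
So $\cK_v$ is transitive on isotropic lines, which proves the claim.

Let $\A'$ be the ring of adeles outside $P$. Since $G$ is quasi-split and simply connected, $G(K_v)=G(K_v)^+$. So Proposition \ref{SA} gives $G(\A')=\cK\,G(K)$. Therefore
\[\Gamma\backslash G(K)/B(K)=\cK\backslash G(\A')/B(K)=\big(\cK\cap B(\A')\big)\backslash B(\A')/B(K).\]
Since $U(K)$ is dense in $U(\A')$, the last set equals $(\cK\cap M(\A'))\backslash M(\A')/M(K)$. As $M=R_{L/K}\mathbb G_m$, this is $\Pic(A_L)$.
\end{proof}

\subsection{Amalgams and commutators}

Bass-Serre theory \cite[Ch.~I, \S5]{S} turns Theorem \ref{main tree} into a decomposition of $\Gamma$, for any number of cusps. Indeed, $\Gamma_\xi$ is the increasing union of the vertex stabilizers along a ray of $\cH_\xi$.

\begin{Cor}
In the setting of Theorem \ref{main tree}, choose a rational end $\xi$ in each orbit $\sigma$. Then $\Gamma$ is the sum of the groups $\Gamma_\xi$ and of the fundamental group of a graph of groups of finite diameter, amalgamated along the groups of the initial vertices of the rays $\cf(\sigma)$.\qed
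\end{Cor}

\begin{Cor}
Let $D$ be a division algebra of finite dimension over its center $k$. There is an integer $n$ such that every element of $[D^*,D^*]$ is a product of $n$ commutators.
\end{Cor}

\begin{proof}
Take $G=\SL_2(D)$, so that $\mu(u)=\left(\begin{smallmatrix}0&u\\-u^{-1}&0\end{smallmatrix}\right)$ for $u\in D^*$. For $x\in[D^*,D^*]$, the matrix $\mathrm{diag}(x,1)$ lies in $G(k)^+$. By Proposition \ref{words}, it equals $\mu(u_1)\cdots\mu(u_r)\,\mathrm{diag}(z,z^{-1})$, with $r\le n$ even and $z\in k^*$. Multiplying the two diagonal entries gives
\[x=(u_1u_2^{-1}\cdots u_r^{-1})(u_1^{-1}u_2\cdots u_r),\]
which is a product of at most $r$ commutators.
\end{proof}

\section{An example: an anisotropic group}\label{sec example}

Let $\F=\Q(s)$, $K=\F(t)$ and $f=t^2-1$, and let $P$ be the point at infinity. Let $G$ be the group of matrices
\[\begin{pmatrix}\alpha&s\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad\alpha,\beta\in K(\sqrt f),\quad\alpha\bar\alpha-s\beta\bar\beta=1.\]
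For the $s$-adic valuation, $\alpha\bar\alpha$ has even order and $s\beta\bar\beta$ has odd order. So $G$ is the norm one group of a quaternion division algebra, and it is anisotropic over $K$. Since $\sqrt f\in\Q((1/t))$, we have $G(K_P)=\SL_2(K_P)$. Let $\Gamma$ be the congruence subgroup defined by $\alpha,\beta\in\F[t][\sqrt f]$ and $(\alpha,\beta)\equiv(1,0)$ modulo $t-2$.

\begin{Prop}
The graph $\Gamma\backslash X_P$ has infinite diameter, although $G$ has no proper parabolic $K$-subgroup.
\end{Prop}

\begin{proof}
Let $\gamma\in\Gamma$. By the parity above, $\alpha$ and $\beta$ are integral for the $s$-adic valuation. The reduction of $\alpha$ modulo $s$ is a unit of norm one in $\Q[t][\sqrt f]$, so it equals $\pm(t+\sqrt f)^r$ for some $r\in\Z$. The congruence at $t=2$ gives $\pm(2+\sqrt3)^r=1$, so this reduction is $1$. Hence the expansion of $\alpha$ in powers of $1/t$ has a nonzero constant term, and $|\alpha|_P\ge0$.

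Let $o_P$ be the standard vertex and put $g_n=\mathrm{diag}(t^n,t^{-n})$. The matrix $\gamma g_n$ has the entry $\alpha t^n$. So $\gamma g_no_P$ is at least $2n$ edges away from $o_P$, for every $\gamma\in\Gamma$.
\end{proof}

\end{document}
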